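\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Dbl{\operatorname{Dbl}}

\begin{document}

\title[Two Freiman-type theorems of Green and Tao]{A note on two Freiman-type theorems of Green and Tao in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Tao showed that a set $A \subseteq \F_2^n$ with $|A+A| \leq K|A|$ has density at least $1/(2K)$ on an affine subspace of size at least $K^{-O(\sqrt K)}|A|$, and that the same holds with $K^{-O(K)}$ if $A$ has $|A|^3/K$ additive quadruples. We give short proofs of both results, in their full versions for two and four sets. One extremal choice of subsets replaces the iteration, and the subspace is obtained directly from the chosen subsets.
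\end{abstract}

\maketitle

\section{Introduction}

The setting of this note is the vector space $\F_2^n$. For $A,B \subseteq \F_2^n$ we write $A+B := \{a+b : a \in A,\ b \in B\}$.

Ruzsa \cite{ruzsa} proved that a set with $|A+A| \leq K|A|$ lies in a subspace of size at most $K^2 2^{K^4}|A|$. Exponential growth in $K$ cannot be avoided if the subspace must contain the whole set. One may ask instead for a large affine subspace on which $A$ is dense, and Green and Tao \cite{gt} found one by a direct Fourier argument. Our first aim is to give a simpler proof of their result, which we state with an explicit exponent.

\begin{theorem}[First Main Theorem of \cite{gt}]\label{first}
Suppose that $A,B \subseteq \F_2^n$ are non-empty and that $|A+B| \leq K|A|^{1/2}|B|^{1/2}$, where $K \geq 1$. Then there are a subspace $H$ with $|H| \geq K^{-2-\sqrt{8K}}\max(|A|,|B|)$ and points $x,y \in \F_2^n$ for which
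\[ |A \cap (x+H)|^{1/2}\,|B \cap (y+H)|^{1/2} \geq \frac{|H|}{2K}. \]
\end{theorem}

Jia \cite{jia} later refined the iteration in \cite{gt}, replacing $K^{-O(\sqrt K)}$ by $e^{-O(\sqrt K)}$. Much larger subspaces can be reached by deeper methods. Sanders \cite{sanders} obtained quasipolynomial bounds in Freiman's theorem from the almost-periodicity technique of Croot and Sisask \cite{cs}; see \cite{fei,hkl} for recent advances in that direction. Gowers, Green, Manners and Tao \cite{ggmt} used entropy to prove Marton's conjecture, which gives size and density both polynomial in $1/K$. We neither use nor recover these later results.

The second theorem of Green and Tao assumes only that there are many additive quadruples. Such a hypothesis is usually converted into small doubling by the Balog--Szemer\'edi--Gowers theorem \cite{bs,gowers}, but like them we shall work with it directly.

\begin{definition}[Mean size and normalised energy]
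For non-empty sets $A_1,\dots,A_k \subseteq \F_2^n$ put $N(A_1,\dots,A_k) := (|A_1|\cdots|A_k|)^{1/k}$. Let $Q(A_1,\dots,A_4)$ count the solutions of $a_1+a_2+a_3+a_4=0$ with $a_i \in A_i$, and put
\[ \omega(A_1,\dots,A_4) := Q(A_1,\dots,A_4)/N(A_1,\dots,A_4)^3. \]
\end{definition}

Any three of the $a_i$ determine the fourth, so
\begin{equation}\label{trivial}
\omega(A_1,\dots,A_4) \leq \frac{N(A_1,\dots,A_4)}{\max_i |A_i|} \leq 1.
\end{equation}

\begin{theorem}[Second Main Theorem of \cite{gt}]\label{second}
Suppose that $A_1,\dots,A_4 \subseteq \F_2^n$ are non-empty and that $\omega(A_1,\dots,A_4) \geq 1/K$, where $K \geq 1$. Then there are a subspace $H$ with $|H| \geq K^{-1-50K}\max_i|A_i|$ and points $x_1,\dots,x_4 \in \F_2^n$ for which
\[ \prod_{i=1}^4 |A_i \cap (x_i+H)|^{1/4} \geq \frac{|H|}{2K}. \]
\end{theorem}

The plan of cutting the sets by hyperplanes and finishing with H\"older's inequality and Parseval's identity is due to Green and Tao, who credit Sanders with the idea of using two sets. They iterate until each character is either \emph{nearly} constant or nearly balanced on the sets. This takes two stability lemmas and a lower bound for the piece retained at each step. They must then show that the nearly constant characters form a subspace, bound its size, and find suitable cosets of its annihilator.

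We instead choose subsets minimising $|A'+B'|/N(A',B')^{1+\eta}$, or maximising $Q/N^{3-\eta}$, for a small $\eta>0$. Such subsets are automatically large. The main point is that the change of exponent also forces each character to be either \emph{exactly} constant or nearly balanced on them. The subsets therefore lie in cosets of the required subspace, and the remaining steps above are not needed.

Passing to a subset which optimises a ratio is familiar from Petridis's proof of Pl\"unnecke's inequality \cite{petridis}, and Shkredov \cite{shkredov} extracts his connected sets by increasing an energy exponent. Hyperplane splitting is combined with a two-point inequality at a fractional exponent by Kane and Tao \cite{kt}, among others, to bound energies in $\{0,1\}^n$.

The proofs are self-contained. In \S\ref{flat-sec} we treat sets satisfying the exact dichotomy. We reduce Theorem \ref{first} to this case in \S\ref{doubling-sec}, and Theorem \ref{second} in \S\ref{energy-sec}.

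\section{The sharply flat case}\label{flat-sec}

For a non-empty set $B \subseteq \F_2^n$ and $\xi \in \F_2^n$, write
\[ \hat\mu_B(\xi) := \frac{1}{|B|}\sum_{x \in B}(-1)^{\xi\cdot x}. \]
If $\xi\cdot x = 0$ for a proportion $\alpha$ of the points $x \in B$, then $\hat\mu_B(\xi) = 2\alpha-1$. Parseval's identity reads $\sum_\xi \hat\mu_B(\xi)^2 = 2^n/|B|$. The next definition is an exact form of the coherent flatness of \cite{gt}.

\begin{definition}[Sharply flat sets]
Non-empty sets $B_1,\dots,B_k \subseteq \F_2^n$ are \emph{sharply $\delta$-flat} if, for every $\xi \in \F_2^n$, either $x \mapsto \xi\cdot x$ is constant on each $B_i$, or $|\hat\mu_{B_i}(\xi)| \leq \delta$ for all $i$.
\end{definition}

\begin{proposition}[Sharply flat sets are dense]\label{flat}
Let $B_1,\dots,B_4$ be sharply $\delta$-flat, and write $N = N(B_1,\dots,B_4)$. Then there is a subspace $H$ such that each $B_i$ lies in a coset of $H$ and
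\[ \omega(B_1,\dots,B_4) - \delta^2 \leq \frac{N}{|H|} \leq 1. \]
\end{proposition}

\begin{proof}
The $\xi$ which are constant on each $B_i$ form a subspace $V$. Each $B_i$ lies in a coset of $H := V^\perp$, so $N \leq |H|$. By orthogonality of characters, flatness and H\"older's inequality,
\begin{align*}
\frac{2^n}{N}\,\omega(B_1,\dots,B_4) = \sum_\xi \prod_{i=1}^4 \hat\mu_{B_i}(\xi)
&\leq |V| + \delta^2 \sum_{\xi \notin V}\prod_{i=1}^4 |\hat\mu_{B_i}(\xi)|^{1/2} \\
&\leq |V| + \delta^2 \prod_{i=1}^4 \Big(\sum_\xi \hat\mu_{B_i}(\xi)^2\Big)^{1/4}.
\end{align*}
By Parseval, the last expression equals $2^n/|H| + \delta^2 2^n/N$.
\end{proof}

\section{Proof of Theorem \ref{first}}\label{doubling-sec}

We start with the inequality which produces the dichotomy.

\begin{lemma}[Two-point inequality for sumsets]\label{two}
Let $\delta>0$ and $p = \frac{1+\delta}{2+\delta}$. Suppose that $\frac12 \leq \beta \leq \alpha \leq 1$ and
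\[ \alpha^p\big(\beta^p + (1-\beta)^p\big) \leq 1. \]
Then either $\alpha=\beta=1$, or $2\alpha-1 \leq \delta$.
\end{lemma}

\begin{proof}
The function $t^{p-1}$ is convex, so Jensen's inequality with weights $\beta, 1-\beta$ gives $\beta^p+(1-\beta)^p \geq (\beta^2+(1-\beta)^2)^{p-1}$; this is trivial if $\beta=1$. Since $p/(1-p) = 1+\delta$, the hypothesis and Bernoulli's inequality yield
\[ 1-2\beta(1-\beta) \geq \alpha^{1+\delta} \geq 1-(1+\delta)(1-\alpha). \]
Hence $2\alpha(1-\alpha) \leq 2\beta(1-\beta) \leq (1+\delta)(1-\alpha)$. If $\alpha=1$ this forces $\beta=1$. Otherwise divide by $1-\alpha$.
\end{proof}

Write $\Dbl(A,B) := |A+B|/N(A,B)$. As $|A+B| \geq \max(|A|,|B|)$, we have
\begin{equation}\label{dbl}
\Dbl(A,B) \geq \frac{\max(|A|,|B|)}{N(A,B)} \geq 1.
\end{equation}

\begin{proposition}[Minimal pairs are sharply flat]\label{pair}
If $\Dbl(A,B) \leq K$ and $\delta>0$, then there are sharply $\delta$-flat sets $A' \subseteq A$, $B' \subseteq B$ with $\Dbl(A',B') \leq K$ and $N(A',B') \geq K^{-1-2/\delta}N(A,B)$.
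\end{proposition}

\begin{proof}
Put $\eta = \frac{\delta}{2+\delta}$ and $p = \frac{1+\eta}{2} = \frac{1+\delta}{2+\delta}$. Choose non-empty $A' \subseteq A$ and $B' \subseteq B$ to minimise
\[ c := \frac{|A'+B'|}{(|A'||B'|)^p} = \frac{\Dbl(A',B')}{N(A',B')^\eta}. \]
Comparison with $(A,B)$ gives
\[ 1 \leq \Dbl(A',B') \leq K\Big(\frac{N(A',B')}{N(A,B)}\Big)^\eta \leq K, \]
which contains both of the stated bounds.

Fix $\xi$, and split $A' = A_0 \cup A_1$ and $B' = B_0 \cup B_1$ according to the value of $\xi\cdot x$. Label the parts so that $\alpha := |A_0|/|A'|$ and $\beta := |B_0|/|B'|$ are at least $\frac12$. By symmetry we may assume $\alpha \geq \beta$. The sets $A_0+B_0$ and $A_0+B_1$ are disjoint, because $\xi$ takes different values on them. Minimality therefore gives
\[ |A'+B'| \geq \sum_{j=0}^1 |A_0+B_j| \geq c\sum_{j=0}^1 (|A_0||B_j|)^p = |A'+B'|\,\alpha^p\big(\beta^p+(1-\beta)^p\big), \]
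where an empty part contributes zero to both sums. By Lemma \ref{two}, either $\xi$ is constant on each of $A'$ and $B'$, or $|\hat\mu_{B'}(\xi)| \leq |\hat\mu_{A'}(\xi)| = 2\alpha-1 \leq \delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Apply Proposition \ref{pair} with $\delta^2 = 1/(2K)$. If $r(z)$ counts the representations $z=a+b$ with $a \in A'$ and $b \in B'$, then Cauchy--Schwarz gives $Q(A',B',A',B') = \sum_z r(z)^2 \geq |A'|^2|B'|^2/|A'+B'|$. Thus $\omega(A',B',A',B') \geq 1/K$. Proposition \ref{flat} now places $A'$ and $B'$ in cosets $x+H$ and $y+H$, with $|H|/(2K) \leq N(A',B') \leq |H|$. The first inequality gives the density bound. The second, with \eqref{dbl}, gives
\[ |H| \geq K^{-1-\sqrt{8K}}N(A,B) \geq K^{-2-\sqrt{8K}}\max(|A|,|B|). \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{second}}\label{energy-sec}

The argument has the same shape, with the following lemma in place of Lemma \ref{two}.

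\begin{lemma}[Two-point inequality for energy]\label{four}
Let $0<\eta \leq \frac1{25}$ and $p = \frac{3-\eta}{4}$. Given $\alpha_1,\dots,\alpha_4 \in [0,1]$, define $f_i \colon \F_2 \to \R$ by $f_i(0) = \alpha_i^p$ and $f_i(1) = (1-\alpha_i)^p$. Suppose that
\begin{equation}\label{hyp}
\sum_{j_1+j_2+j_3+j_4=0} f_1(j_1)f_2(j_2)f_3(j_3)f_4(j_4) \geq 1.
\end{equation}
Then either every $\alpha_i$ is $0$ or $1$, or $|2\alpha_i-1| \leq 5\sqrt\eta$ for all $i$.
\end{lemma}

\begin{proof}
Put $\theta := 2p-1 = \frac{1-\eta}{2}$ and $s_i := \alpha_i(1-\alpha_i) \leq \frac14$. We use counting measure on $\F_2$ for convolutions and norms. Since $t^\theta$ is concave,
\[ \|f_i\|_2^2 = \alpha_i^{1+\theta}+(1-\alpha_i)^{1+\theta} \leq \big(\alpha_i^2+(1-\alpha_i)^2\big)^\theta = (1-2s_i)^\theta. \]
Expanding the two squares in $\|f_1*f_2\|_2^2$, we obtain
\begin{align*}
\|f_1*f_2\|_2^2 &= \|f_1\|_2^2\,\|f_2\|_2^2 + 4(s_1s_2)^{(1+\theta)/2} \\
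&\leq 1-2\theta(s_1+s_2) + 2(s_1+s_2)(s_1s_2)^{\theta/2}.
\end{align*}
Here we applied the arithmetic--geometric mean inequality to $1-2s_1$, $1-2s_2$, $1$ with weights $\theta$, $\theta$, $1-2\theta$, and used $2\sqrt{s_1s_2} \leq s_1+s_2$. The corresponding bound holds for $f_3*f_4$. The sum in \eqref{hyp} equals $\langle f_1*f_2, f_3*f_4\rangle$, which is at most $\frac12(\|f_1*f_2\|_2^2+\|f_3*f_4\|_2^2)$. Hence
\begin{equation}\label{pairs}
0 \leq (s_1+s_2)\big((s_1s_2)^{\theta/2}-\theta\big) + (s_3+s_4)\big((s_3s_4)^{\theta/2}-\theta\big).
\end{equation}

The hypothesis is symmetric, so we may take $s_1$ to be the smallest of the $s_i$ and $s_2$ the largest. If $s_2=0$, every $\alpha_i$ is $0$ or $1$. Otherwise let $b := \max_i|2\alpha_i-1|$, so that $s_1 = (1-b^2)/4$. Then
\[ (s_1s_2)^{\theta/2} \leq 4^{-\theta}(1-b^2)^{\theta/2} \leq 4^{-\theta}\big(1-\tfrac12\theta b^2\big). \]
Since $4^{-\theta} \geq \frac12 \geq \theta$, the second term in \eqref{pairs} is at most $2(s_1+s_2)(4^{-\theta}-\theta)$. Dividing \eqref{pairs} by $4^{-\theta}(s_1+s_2)$, we find that
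\[ \tfrac12\theta b^2 \leq 3(1-\theta4^\theta) = 3\big(1-(1-\eta)2^{-\eta}\big) \leq 6\eta, \]
as $2^{-\eta} \geq 1-\eta$. Thus $b^2 \leq 24\eta/(1-\eta) \leq 25\eta$.
\end{proof}

\begin{proposition}[Maximal quadruples are sharply flat]\label{quad}
If $\omega(A_1,\dots,A_4) \geq 1/K$ and $0<\delta \leq 1$, then there are sharply $\delta$-flat sets $B_i \subseteq A_i$ with $\omega(B_1,\dots,B_4) \geq 1/K$ and $N(B_1,\dots,B_4) \geq K^{-25/\delta^2}N(A_1,\dots,A_4)$.
\end{proposition}

\begin{proof}
Put $\eta = \delta^2/25$ and $p = \frac{3-\eta}{4}$. Choose non-empty $B_i \subseteq A_i$ to maximise
\[ c := \frac{Q(B_1,\dots,B_4)}{\prod_i|B_i|^p} = \omega(B_1,\dots,B_4)\,N(B_1,\dots,B_4)^\eta. \]
Comparison with $(A_1,\dots,A_4)$ gives
\[ 1 \geq \omega(B_1,\dots,B_4) \geq \frac1K\Big(\frac{N(A_1,\dots,A_4)}{N(B_1,\dots,B_4)}\Big)^\eta \geq \frac1K, \]
which contains both of the stated bounds.

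Fix $\xi$, and put $B_{i,j} := \{x \in B_i : \xi\cdot x = j\}$ and $\alpha_i := |B_{i,0}|/|B_i|$. Summing over $j_1+j_2+j_3+j_4=0$ in $\F_2$, we have by maximality
\[ c\prod_{i=1}^4|B_i|^p = Q(B_1,\dots,B_4) = \sum Q(B_{1,j_1},\dots,B_{4,j_4}) \leq c\sum\prod_{i=1}^4|B_{i,j_i}|^p, \]
where terms involving an empty set vanish. Dividing by the left-hand side, which is positive, gives \eqref{hyp}. By Lemma \ref{four}, either $\xi$ is constant on each $B_i$, or $|\hat\mu_{B_i}(\xi)| \leq 5\sqrt\eta = \delta$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Apply Proposition \ref{quad} with $\delta^2 = 1/(2K)$. Proposition \ref{flat} places each $B_i$ in a coset $x_i+H$, with $|H|/(2K) \leq N(B_1,\dots,B_4) \leq |H|$. The first inequality gives the density bound. The second, with \eqref{trivial}, gives
\[ |H| \geq K^{-50K}N(A_1,\dots,A_4) \geq K^{-1-50K}\max_i|A_i|. \qedhere \]
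\end{proof}

\begin{remark}
Taking $\delta^2 = \varepsilon/K$ with $0<\varepsilon<1$ replaces the density $1/(2K)$ by $(1-\varepsilon)/K$ in both theorems. The factors in the lower bounds for $|H|$ become $K^{-2-2\sqrt{K/\varepsilon}}$ and $K^{-1-25K/\varepsilon}$ respectively.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bs} A. Balog and E. Szemer\'edi, \emph{A statistical theorem of set addition}, Combinatorica \textbf{14} (1994), 263--268.

\bibitem{cs} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. \textbf{20} (2010), 1367--1396.

\bibitem{fei} Y. Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, arXiv:2611.38354.

\bibitem{gowers} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

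\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. (2) \textbf{201} (2025), 515--549.

\bibitem{gt} B. Green and T. Tao, \emph{A note on the Freiman and Balog--Szemer\'edi--Gowers theorems in finite fields}, J. Aust. Math. Soc. \textbf{86} (2009), 61--74; arXiv:math/0701585.

\bibitem{hkl} K. Hosseini, Z. Kelley and S. Lovett, \emph{Improvements and barriers on the Bogolyubov--Ruzsa theorem}, arXiv:2612.03344.

\bibitem{jia} C. Jia, \emph{On sumsets in $\F_2^n$}, Sci. Sin. Math. \textbf{43} (2013), 431--438; arXiv:1205.5912.

\bibitem{kt} D. Kane and T. Tao, \emph{A bound on partitioning clusters}, arXiv:1702.00912.

\bibitem{petridis} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{ruzsa} I. Z. Ruzsa, \emph{An analog of Freiman's theorem in groups}, Ast\'erisque \textbf{258} (1999), 323--326.

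\bibitem{sanders} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\bibitem{shkredov} I. D. Shkredov, \emph{On sets with small doubling}, arXiv:math/0703309.

\end{thebibliography}

\end{document}
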